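\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{A Short Proof of the Classification of\\ Higher Twisted Torsion Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohrt proved that, on smooth bundles with simple fiber over a base with finite fundamental group, every higher twisted torsion invariant is a linear combination of the Igusa--Klein torsion and the twisted Miller--Morita--Mumford class. We give a short proof that does not require the fiber to be simple. We turn an arbitrary bundle into a bundle of $h$-cobordisms on a thickened lens space without losing its torsion, and then compare it with circle bundles by counting dimensions. The equivariant Hatcher construction is not needed.
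\end{abstract}

\tableofcontents

\section{Introduction}

Higher versions of Reidemeister torsion were constructed by Igusa and Klein \cite{I02}, by Bismut and Lott \cite{BL}, and by Dwyer, Weiss and Williams \cite{DWW}. To compare them, Igusa \cite{I08} characterized untwisted higher torsion by axioms. Ohrt \cite{O} extended the characterization to local systems with finite holonomy, for bundles with simple fiber. That restriction is inherited by the comparison theorem of Puchol, Zhang and Zhu \cite{PZZ}; see also Fu and Zhang \cite{FZ}. We prove Ohrt's theorem in the following form. The axioms are recalled in Section 2.

\begin{Theorem}[Main Theorem]\label{main}
Let $k\ge1$. On bundles with closed orientable fiber whose base has finite fundamental group, every higher twisted torsion invariant of degree $2k$ has the form
$$\tau=a\tau^{IK}+bM,$$
where $\tau^{IK}$ is the Igusa--Klein torsion and $M$ is the twisted Miller--Morita--Mumford class. The scalar $a\in\R$ is unique. The space of invariants has basis $\tau^{IK},M$ if $k$ is even, and basis $\tau^{IK}$ if $k$ is odd. The same is true after restriction to bundles with simple fiber.
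\end{Theorem}

The scalars are read off from linear $S^1$- and $S^2$-bundles over $\CP^k$. The task is to show that the difference torsion $\tau-a\tau^{IK}-bM$ vanishes.

The proof in \cite{O} first shows that the difference torsion is a fiber homotopy invariant. This uses Igusa's untwisted classification, a calculation on lens space bundles, and the equivariant Hatcher construction of Goodwillie, Igusa and Ohrt \cite{GIO}. It then kills the rational homology of the fiber by lens space suspensions and obstruction theory, which is where simplicity is needed, and finishes with immersion theory.

We replace these steps by two observations. First, the homology of the fiber does not have to be killed. It is enough to move it into degrees that are $2k$ apart, by attaching ordinary cells. After a base change of nonzero degree the bundle is then fiber homotopy trivial, and so gives a bundle of $h$-cobordisms. Second, no explicit $h$-cobordism bundles are needed. The known rank of the homotopy groups of the $h$-cobordism space now bounds the number of independent bundles \emph{of any kind}, and circle bundles already attain this bound.

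Several ingredients come from earlier work. The extension to fibers with boundary, the lateral union of $h$-cobordisms, and the idea of changing the top homology of the fiber by attaching trivial bundles are from \cite{I08} and \cite{O}. The use of Artin induction is from \cite{O}. The treatment of circle bundles by Kubert identities is due to Igusa and rests on Milnor \cite{M}. The comparison of a matrix of polylogarithms with the rank of $K_{2k+1}(\Z[\Z/n])$ is from \cite{GIO}, where it is applied to Hatcher's examples. We prove what we need of all this. Apart from standard topology, we quote only the basic properties of the two examples (Section \ref{examples}) and the classical rank calculation (Theorem \ref{rank}), both of which the earlier proof also uses.

Sections 2 and 3 give the axioms and the statement to be proved. Section 4 treats fibers with boundary and Section 5 treats circle bundles. Section 6 contains the reduction to $h$-cobordisms, and Section 7 the dimension count.

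\section{Axioms and Definitions}

\subsection{Preliminaries}

Fix $k\ge1$. A \emph{bundle} $F\to E\to B$ is a smooth fiber bundle of compact manifolds with orientable fiber. We assume that $B$ is connected and that $\pi_1B$ is finite and preserves an orientation of $F$. Corners are rounded without comment. We write $\partial E$ for the vertical boundary and $DE=\partial(E\times I)$ for the fiberwise double. A \emph{local system} is a complex local system of finite rank that becomes trivial on a finite covering. If $F$ is closed, the transfer $\tr^E_B\colon H^*(E;\R)\to H^*(B;\R)$ is multiplication by the Euler class of the vertical tangent bundle $T^vE$, followed by fiber integration. It sends the pull-back of a class $x$ on $B$ to $\chi(F)x$.

The sphere and disk bundles of a vector bundle $\xi$ are $S(\xi)$ and $D(\xi)$, and $\lambda$ is the hyperplane bundle over $\CP^k$. A \emph{test manifold} is a closed, oriented, simply connected manifold of dimension $2k$.

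\subsection{Higher Twisted Torsion Invariants}

A \emph{higher twisted torsion invariant} of degree $2k$ assigns a class $\tau(E,\F)\in H^{2k}(B;\R)$ to each bundle with closed fiber and each local system $\F$ on $E$, subject to the seven axioms below \cite{O}. Local systems are restricted and pulled back without change of notation. If $B$ is a test manifold, $\tau[E,\F]\in\R$ denotes the value of this class on $[B]$.

\begin{Axiom}[naturality]
$\tau$ commutes with pull-back along maps of bases.
\end{Axiom}

\begin{Axiom}[geometric additivity]
If $E$ is the union of $E_1$ and $E_2$ along their common nonempty vertical boundary, then $2\tau(E,\F)=\tau(DE_1,\F)+\tau(DE_2,\F)$.
\end{Axiom}

\begin{Axiom}[geometric transfer]
For an oriented vector bundle $\xi$ of rank $r$ over $E$,
$$\tau_B(S(\xi),\F)=\chi(S^{r-1})\,\tau(E,\F)+\tr^E_B\,\tau_E(S(\xi),\F),$$
where the subscript indicates the base.
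\end{Axiom}

\begin{Axiom}[triviality]
If $k$ is odd, then $\tau(E,\C)=0$ for the constant system $\C$.
\end{Axiom}

\begin{Axiom}[additivity for coefficients]
$\tau(E,\F\oplus\F')=\tau(E,\F)+\tau(E,\F')$.
\end{Axiom}

\begin{Axiom}[induction]
$\tau(E',\F)=\tau(E,\pi_*\F)$ for a finite fiberwise covering $\pi\colon E'\to E$.
\end{Axiom}

The last term of Axiom 3 presupposes that $\tau$ is also defined, and obeys Axioms 1 and 5, on oriented linear sphere bundles over arbitrary compact manifolds, with coefficients pulled back from the base. Finite coverings are injective on real cohomology. Passing to one on which $\F$ is trivial, we get
\begin{equation}\label{rk}
\tau_E(S(\xi),\F)=\rk(\F)\,\tau_E(S(\xi),\C).
\end{equation}

The total space of $S(\lambda^n)\to\CP^k$ has fundamental group $\Z/n$, generated by the fiber. For $x\in\frac1n\Z/\Z$ let $\F_x$ be the rank one system on it with holonomy $e^{2\pi ix}$ along the fiber, and put
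$$f_\tau(x)=n^{-k}\,\tau[S(\lambda^n),\F_x].$$
The self-map $[z_j]\mapsto[z_j^m]$ of $\CP^k$ has degree $m^k$ and pulls $(S(\lambda^n),\F_x)$ back to $(S(\lambda^{mn}),\F_x)$. So $f_\tau(x)$ does not depend on $n$, and $f_\tau$ is a function on $\Q/\Z$.

\begin{Axiom}[continuity]
$f_\tau$ is the restriction of a continuous function on $\R/\Z$.
\end{Axiom}

\begin{Remark}
In \cite{O} this axiom is worded as continuity of $f_\tau$, and it serves only to apply Milnor's theorem \cite{M}, which concerns continuous functions of a real variable. We have spelled out this meaning, as in \cite[\S2.3]{GIO}, and make no claim about functions that do not extend. The axiom enters only in Lemma \ref{kubert}, whose conclusion is exactly what \cite{O} takes from Milnor.
\end{Remark}

\section{Statement}

\subsection{The Two Examples}\label{examples}

For an oriented vector bundle $\xi$ of rank at least $2$, define a class on its base by
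$$t_\tau(\xi)=\tfrac12\big(\tau(S(\xi),\C)+\tau(S(\xi\oplus\R),\C)\big).$$
Call $\tau$ \emph{reduced} if it satisfies Axioms 1--6 and $t_\tau(\lambda)=0$. For odd $k$ the last condition follows from Axiom 4. Let
$$\Li(x)=\operatorname{Re}\Big(i^{-k}\sum_{m\ge1}\frac{e^{2\pi imx}}{m^{k+1}}\Big).$$

\begin{Theorem}[Igusa \cite{I02,I05,I08}]\label{IK}
The Igusa--Klein torsion $\tau^{IK}$ is a reduced higher twisted torsion invariant, and $f_{\tau^{IK}}$ is a nonzero multiple of $\Li$.
\end{Theorem}

The second example is
$$M(E,\F)=\rk(\F)\,\tr^E_B\big(\tfrac12\,k!\,ch_{2k}(T^vE\otimes\C)\big),$$
where $ch_{2k}$ is the degree $2k$ part of the Chern character. It is zero for odd $k$. For even $k$, Igusa \cite{I08} shows that $M(-,\C)$ satisfies Axioms 1--3, vanishes for odd dimensional fibers, and takes the value $2c_1(\lambda)^k$ on $S(\lambda\oplus\R)$. Multiplying by the rank preserves Axioms 1--3 and gives Axiom 5. A covering of degree $m$ multiplies the transfer of a pulled back class by $m$, which gives Axiom 6. So $M$ is a higher twisted torsion invariant with $f_M=0$, and $t_M(\lambda)=c_1(\lambda)^k$ for even $k$.

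\subsection{The Scalars $a$ and $b$}

Given a higher twisted torsion invariant $\tau$, put $b=\langle t_\tau(\lambda),[\CP^k]\rangle$. Lemma \ref{kubert} will provide a unique $a$ with $f_\tau=af_{\tau^{IK}}$. The \emph{difference torsion} $\tau^\delta=\tau-a\tau^{IK}-bM$ is then reduced, and $f_{\tau^\delta}=0$. The following theorem, which does not involve continuity, shows that $\tau^\delta=0$.

\begin{Theorem}\label{vanish}
If $\tau$ is reduced and $f_\tau=0$, then $\tau=0$.
\end{Theorem}

This gives Theorem \ref{main}. The uniqueness of $a$, and the independence of $\tau^{IK}$ and $M$ for even $k$, follow from the values of $f$ and $t$ above. These values involve only the fibers $S^1$ and $S^2$, which are simple.

\section{Extension to Fibers with Boundary}

In this section $\tau$ satisfies Axioms 1--6. We omit $\F$ from the notation and write $t=t_\tau$. For a bundle with vertical boundary, set
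$$\tau(E)=\tfrac12\big(\tau(DE)+\tau(\partial E)\big),$$
where $\tau(\emptyset)=0$. Axioms 5 and 6 give $\tau(E\sqcup E)=2\tau(E)$, so this agrees with the old value when the fiber is closed. The extension is natural.

\begin{Lemma}\label{disk}
For an oriented vector bundle $\xi$ of rank at least $2$ over $E$,
$$\tau(D(\xi))=\tau(E)+\tfrac12\rk(\F)\big(\tr_B^{DE}\,t(\xi)+\tr_B^{\partial E}\,t(\xi\oplus\R)\big).$$
\end{Lemma}

\begin{proof}
We have $\partial D(\xi)=S(\xi)\cup D(\xi|_{\partial E})$. By Axiom 2, or by the preceding remark if $\partial E$ is empty,
$$2\tau(\partial D(\xi))=\tau\big(S(\xi|_{DE})\big)+\tau\big(S((\xi\oplus\R)|_{\partial E})\big).$$
Add the same equation for $\xi\oplus\R$. Since $\partial D(\xi\oplus\R)$ is the double of $D(\xi)$, the left side becomes $4\tau(D(\xi))$. On the right use Axiom 3, equation \eqref{rk}, and $\chi(S^{r-1})+\chi(S^r)=2$.
\end{proof}

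\begin{Proposition}\label{rules}
Let $\tau$ be reduced.
\begin{enumerate}
\item[(a)] $\tau(D(\xi))=\tau(E)$ for every oriented vector bundle $\xi$ over $E$.
\item[(b)] Let $E$ be the union of $E_1$ and $E_2$ along a codimension zero subbundle $E_0$ of their vertical boundaries, with $\partial E_0\neq\emptyset$. Then $\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_0)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Since $t(\lambda)=0$, naturality gives $t(\eta)=0$ for every oriented plane bundle $\eta$. Let $\xi$ and $\eta$ lie over $B$. Lemma \ref{disk}, applied to $E=D(\eta)$ with constant coefficients, gives $t(\xi\oplus\eta)=t(\eta)+t(\xi)=t(\xi)$. So if $\xi$ is a sum of oriented plane bundles and at most one trivial line, then $t(\xi)=t(\xi\oplus\R^2)$ equals $t(\R^2)$ or $t(\R^3)$, which are zero. By the splitting principle $t$ vanishes identically. Now Lemma \ref{disk} proves (a) in rank at least $2$. In rank $1$ we get $\tau(E\times I)=\tau(E\times I\times D^2)=\tau(E\times D^3)=\tau(E)$.

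(b) Write $\partial E_j=A_j\cup E_0$, so that $\partial E=A_1\cup A_2$. Axiom 2 for these three unions gives
$$\tau(\partial E)=\tau(\partial E_1)+\tau(\partial E_2)-\tau(\partial(E_0\times I)).$$
Average this with the same equation for $E\times I$. The result is $\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_0\times I)$, and (a) applies to the last term.
\end{proof}

\section{Calculations}

\subsection{Reduction of the Base and the Local System}

\begin{Lemma}\label{thom}
If $X$ is simply connected, then $H_{2k}(X;\Q)$ is spanned by images of fundamental classes of test manifolds.
\end{Lemma}

\begin{proof}
For $k=1$ this is the Hurewicz theorem. For $k\ge2$, Thom's theorem \cite{T} gives a spanning set represented by closed connected oriented manifolds. Surgery on circles, whose images in $X$ are null-homotopic, makes them simply connected.
\end{proof}

\begin{Lemma}\label{artin}
Let $\tau$ satisfy Axioms 1--6. Suppose that $\tau[E,\F]=0$ whenever the base is a test manifold and $\F$ is associated with a principal $\Z/n$-covering of $E$ and a one dimensional character of $\Z/n$, for some $n\ge1$. Then $\tau=0$.
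\end{Lemma}

\begin{proof}
By passing to the universal cover of $B$ and using Lemma \ref{thom}, we may assume that $B$ is a test manifold. After adding a constant system, we may write $\F=\wt E\times_\Gamma V$, where $\wt E\to E$ is a principal covering with finite group $\Gamma$. (Take the product of the holonomy groups of the components of $E$ and the sum of their holonomy representations.) By Artin's theorem, a nonzero multiple of $V$ is an integral combination of representations induced from one dimensional characters $\psi$ of cyclic subgroups $C\subset\Gamma$. By Axiom 6 each of these contributes $\tau[\wt E/C,\wt E\times_\psi\C]=0$. Axiom 5 finishes the proof.
\end{proof}

\subsection{Circle Bundles}

\begin{Lemma}\label{kubert}
If $\tau$ satisfies all seven axioms, then $f_\tau$ is a real multiple of $\Li$.
\end{Lemma}

\begin{proof}
The $m$-fold covering $S(\lambda^n)\to S(\lambda^{mn})$ pushes $\F_x$ forward to $\bigoplus_{my=x}\F_y$. Complex conjugation of $\CP^k$ has degree $(-1)^k$ and pulls $(S(\lambda^n),\F_x)$ back to $(S(\lambda^n),\F_{-x})$. Hence
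$$f_\tau(x)=m^k\sum_{my=x}f_\tau(y),\qquad f_\tau(-x)=(-1)^kf_\tau(x).$$
By continuity these identities hold on $\R/\Z$. For the Fourier coefficients they say that $\hat f_\tau(ml)=m^{-k-1}\hat f_\tau(l)$ and $\hat f_\tau(-l)=(-1)^k\hat f_\tau(l)$. So $\hat f_\tau(0)=0$, and $f_\tau$ is determined by $\hat f_\tau(1)$. The nonzero real function $\Li$ satisfies the same conditions.
\end{proof}

Let $J_n$ be the set of integers $u$ with $0\le u\le n/2$ if $k$ is even, and with $0<u<n/2$ if $k$ is odd.

\begin{Lemma}\label{indep}
The functions $v\mapsto\Li(uv/n)$ on $\Z$, for $u\in J_n$, are linearly independent.
\end{Lemma}

\begin{proof}
M\"obius inversion of the absolutely convergent series for $\Li$ gives
$$\sum_{m\ge1}\mu(m)m^{-k-1}\Li(mx)=\operatorname{Re}(i^{-k}e^{2\pi ix}).$$
So a relation among our functions implies the same relation among the functions $\cos(2\pi uv/n)$ if $k$ is even, and among the functions $\sin(2\pi uv/n)$ if $k$ is odd. For $u\in J_n$ these are independent.
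\end{proof}

\section{Reduction to $h$-Cobordism Bundles}

Fix $G=\Z/n$. A \emph{covered} manifold is a compact orientable manifold $Y$ with a principal $G$-covering $\wt Y$. A \emph{covered bundle} is a bundle $E$ over a closed simply connected base, with a principal $G$-covering $\wt E\to E$. A \emph{map} of covered manifolds or bundles is an equivariant map of the coverings, fiberwise in the case of bundles. For even $c$, the lens space $S^{c-1}/G$ is a covered manifold.

The letter $\theta$ will stand for any of the invariants
$$\theta(E)=\tau(E,\wt E\times_\psi\C),\qquad\text{$\tau$ reduced,}\quad\psi\in\Hom(G,\C^\times).$$
None of the constructions below depends on $\theta$. By naturality $\theta$ vanishes on products $B\times Y$. For covered bundles over test manifolds, write $E\sim E'$ if there is a nonzero rational number $q$ such that $\theta[E']=q\,\theta[E]$ for all $\theta$. For example, $E$ is equivalent in this sense to its pull-back along a map of nonzero degree.

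\subsection{Gluing along Maps}

For large $N$ there is an oriented vector bundle $\nu$ over $E$, unique up to isomorphism, such that $T^vE\oplus\nu$ is trivial of rank $N$. Put $T_NE=D(\nu)$. This bundle has trivial vertical tangent bundle, and $T_NE\times I\cong T_{N+1}E$. By Proposition \ref{rules}(a), $\theta(T_NE)=\theta(E)$.

\begin{Lemma}\label{embed}
For large $N$, a given map $E_0\to E$ is represented up to homotopy by an orientation preserving fiberwise embedding of $T_NE_0$ in the interior of $T_NE$.
\end{Lemma}

\begin{proof}
Deform the map to a smooth map into the interior of $T_{N_0}E$, and choose an embedding of $E_0$ in the interior of a large disk $D^{N-N_0}$. Together they embed $E_0$ fiberwise in $T_{N_0}E\times D^{N-N_0}=T_NE$. The normal bundle is complementary to $T^vE_0$ in a trivial bundle, so a tubular neighborhood is a copy of $T_NE_0$.
\end{proof}

\begin{Lemma}\label{glue}
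The homotopy pushout of maps $E_1\leftarrow E_0\to E_2$, with $E_0\ne\emptyset$, is fiber homotopy equivalent to a covered bundle $E$ with $\theta(E)=\theta(E_1)+\theta(E_2)-\theta(E_0)$.
\end{Lemma}

\begin{proof}
Embed $T_NE_0$ in $T_NE_j\times\{0\}$ for $j=1,2$. Glue $T_NE_1\times I$ to $T_NE_2\times I$ along these two copies, and apply Proposition \ref{rules}.
\end{proof}

\subsection{Extending Maps over the Base}

\begin{Lemma}\label{extend}
Let $F\to E\to B$ be a covered bundle over a test manifold, with $\wt F$ simply connected, and let $\alpha\colon Y\to F$ be a map of covered manifolds. Suppose that
$$\pi_{p+i}(\wt F)\otimes\Q=0\quad\text{whenever}\quad H_p(\wt Y;\Q)\ne0\ \text{ and }\ 0<i<2k.$$
Then there is a map $g\colon B'\to B$ of test manifolds, of nonzero degree, and a map $B'\times Y\to g^*E$ whose restriction to a fiber is homotopic to $\alpha$.
\end{Lemma}

\begin{proof}
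Consider the bundle over $B$ whose fiber at $b$ is the space of maps $Y\to F_b$, and let $Z$ be the path component of $\alpha$ in its total space. Since $B$ is simply connected, the fiber $Z_0$ of $Z\to B$ is connected. It is a component of the space of sections of $\wt Y\times_G\wt F\to Y$. The fiberwise Postnikov tower of the latter bundle gives $\pi_i(Z_0)$ a finite filtration by subquotients of the twisted cohomology groups $H^p(Y;\pi_{p+i}\wt F)$. These groups are finitely generated, and since $G$ is finite,
$$H^p(Y;\pi_{p+i}\wt F)\otimes\Q\cong\Hom_G\big(H_p(\wt Y;\Q),\,\pi_{p+i}(\wt F)\otimes\Q\big).$$
So $\pi_i(Z_0)$ is finite for $0<i<2k$.

Let $\wt Z$ be the universal cover of $Z$. The fiber of $\wt Z\to B$ is a connected covering space of $Z_0$, so its homotopy groups are finite in degrees below $2k$. By Serre's theorem, its reduced rational homology vanishes in these degrees. The Serre spectral sequence now shows that $H_{2k}(\wt Z;\Q)\to H_{2k}(B;\Q)$ is onto. By Lemma \ref{thom} there is a test manifold $B'$ and a map $B'\to\wt Z$ whose projection $g$ to $B$ has nonzero degree. After a homotopy $g$ is smooth, and its lift to $Z$ is the required map.
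\end{proof}

In this situation, let $Y\to Y'$ be another map of covered manifolds. Apply Lemma \ref{glue} to $B'\times Y'\leftarrow B'\times Y\to g^*E$. Since $\theta$ vanishes on products, the result is a bundle $E'\sim E$. We say that $E'$ is obtained by \emph{attaching $Y'$ along $\alpha$}.

\subsection{Spreading Out the Homology of the Fiber}

\begin{Proposition}\label{spread}
Let $F\to E\to B$ be a covered bundle with closed nonempty fiber over a test manifold. For every lens space $L=S^{2s-1}/G$ with $s$ large enough, there is a covered bundle $E'\to B'$ with $E'\sim E$ and a fiber homotopy equivalence $B'\times L\to E'$ of covered bundles.
\end{Proposition}

\begin{proof}
Let $d=\dim F$ and choose an even number $c>2k(d+1)$. After each step we keep the names $F\to E\to B$ for the new bundle.

\emph{Step 1: making $\wt F$ highly connected.} Apply Lemma \ref{glue} to the projections
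$$E\longleftarrow(\wt E\times S^{c-1})/G\longrightarrow B\times(S^{c-1}/G).$$
The middle term is an odd dimensional linear sphere bundle over $E$ that becomes trivial over $\wt E$. By Axiom 3 and naturality, $\theta$ vanishes on it. So the pushout has the same torsion as $E$. Its fiber is covered, up to homotopy, by the join $\wt F*S^{c-1}\simeq\Sigma^c\wt F$.

We may therefore assume that $\wt F$ is $(c-1)$-connected, with reduced homology in degrees $c,\dots,c+d$. By the choice of $c$ and the rational Hurewicz theorem,
\begin{equation}\label{hur}
\begin{aligned}
\pi_j(\wt F)&=0&&\text{for } j<2k,\\
\pi_j(\wt F)\otimes\Q&\cong H_j(\wt F;\Q)&&\text{for } 0<j<c+2k(d+1).
\end{aligned}
\end{equation}
Step 2 attaches only cells of dimension greater than $c$, so \eqref{hur} will remain true.

\emph{Step 2: separating the homology groups.} Suppose that $c\le m<c+2kd$ and that $H_j(\wt F;\Q)=0$ for $m<j<m+2k$. By \eqref{hur}, finitely many maps $S^m\to\wt F$ span $H_m(\wt F;\Q)$. They define a map $\alpha\colon Y\to F$, where $Y$ is a disjoint union of $m$-spheres with the trivial covering. The hypothesis of Lemma \ref{extend} holds for $p=0$ and $p=m$ by \eqref{hur}. Attach the corresponding union of $(m+1)$-disks along $\alpha$. This kills $H_m(\wt F;\Q)$, and the only other homology group that can change is $H_{m+1}$. Call this operation \emph{pushing degree $m$}.

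For $j=d,d-1,\dots,1$ in turn, push the degrees
$$m=c+j,\ c+j+1,\ \dots,\ c+2kj-1.$$
Each push is allowed, because at that moment all rational homology above degree $m$ lies in degrees at least $c+2k(j+1)>m+2k$. At the end, the reduced rational homology of $\wt F$ lies in the degrees $c,\ c+2k,\ \dots,\ c+2kd$.

\emph{Step 3: trivializing.} By \eqref{hur} and the gaps just created, Lemma \ref{extend} now applies to $Y=F$ and $\alpha=\mathrm{id}$. The resulting map $B'\times F\to g^*E$ is a fiber homotopy equivalence. If $2s-1\ge\dim F$, there is an equivariant map $\wt F\to S^{2s-1}$, that is, a map $F\to L$. Attach $L$ along $\alpha$ to get $E'$. Being a homotopy pushout of an equivalence, the map $B'\times L\to E'$ is an equivalence.
\end{proof}

\begin{Proposition}\label{hcob}
Let $B\times L\to E$ be a fiber homotopy equivalence of covered bundles, where $L$ is a lens space of dimension at least $3$. For large $N$, the bundle $W=T_NE\times I$ is a bundle of $h$-cobordisms on $P=T_NL$, and $\theta(W)=\theta(E)$.
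\end{Proposition}

\begin{proof}
Use Lemma \ref{embed} to embed $B\times P$ in $T_NE\times\{0\}\subset\partial W$. In a fiber $W_b$ the inclusion of $P$ is a homotopy equivalence. Let $P'$ be the closure of $\partial W_b\setminus P$. Both $F_b\subset W_b$ and $L\subset\partial W_b$ have codimension at least $3$. So by general position the inclusions $P'\subset\partial W_b\subset W_b$ are isomorphisms on $\pi_1=G$. Lefschetz duality in the universal cover gives
$$H_*(\wt W_b,\wt P')\cong H^{N+1-*}(\wt W_b,\wt P)=0,$$
so $P'\to W_b$ is a homotopy equivalence as well. The last claim is Proposition \ref{rules}(a).
\end{proof}

\section{Triviality of the Difference Torsion}

\subsection{The Dimension Count}

Let $H(P)$ be the classifying space for bundles of $h$-cobordisms on a compact manifold $P$. We quote the following classical calculation.

\begin{Theorem}\label{rank}
Let $P$ be homotopy equivalent to $S^{2s-1}/G$, where $G=\Z/n$. If $s$ and $\dim P$ are large enough compared to $k$, then $\pi_{2k}H(P)\otimes\Q$ has dimension $|J_n|$.
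\end{Theorem}

Indeed, by Igusa's stability theorem \cite{I88} and the stable parametrized $h$-cobordism theorem \cite{WJR}, this vector space is $\pi_{2k+1}A(P)\otimes\Q$. Since $P\to BG$ is highly connected, Waldhausen \cite{W} identifies it with $K_{2k+1}(\Z[G])\otimes\Q$. By Borel \cite{B} and Kuku \cite{K}, the dimension is $\lfloor(n+2)/2\rfloor$ for even $k$ and $\lfloor(n-1)/2\rfloor$ for odd $k$. This is reviewed in \cite[\S1]{GIO}.

\begin{Proposition}\label{count}
Let $r=|J_n|$, and let $E_0,\dots,E_r$ be covered bundles with closed fibers over test manifolds. There are rational numbers $q_j$, not all zero, such that $\sum_jq_j\,\theta[E_j]=0$ for all $\theta$.
\end{Proposition}

\begin{proof}
By Propositions \ref{spread} and \ref{hcob}, we may replace the $E_j$ by bundles of $h$-cobordisms on one manifold $P=T_NL$, with $\dim L$ and $N$ as large as we like. Since $P=T_{N-1}L\times I$, two $h$-cobordisms on $P$ can be glued side by side. This lateral union makes $H(P)$ a homotopy associative $H$-space, and $\pi_0H(P)$ is the Whitehead group of $G$. The gluing takes place along a product bundle, so $\theta$ is additive by Proposition \ref{rules}(b). After adding product bundles, we may assume that the $E_j$ are classified by maps to the identity component of $H(P)$. The bases are simply connected, so these maps lift to the universal cover $X$ of that component.

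Each $\theta$ defines a linear map $H_{2k}(X;\Q)\to\R$, which sends the class of a test manifold $B\to X$ to the torsion of the bundle it classifies. Such classes span, by Lemma \ref{thom}. To see that the map is well defined, note that a linear relation among them already holds in a finite simply connected complex mapping to $X$. This complex is a retract of a closed simply connected manifold, namely the double of a regular neighborhood in a large Euclidean space. So naturality gives the same relation among the torsions.

By the Milnor--Moore theorem \cite{MM}, the Pontryagin algebra $H_*(X;\Q)$ is generated by spherical classes. A product of two or more of these, of total degree $2k$, is represented by a product of spheres with dimensions between $2$ and $2k-2$. The corresponding bundle is a lateral union of bundles pulled back from the factors, so its torsion is zero for degree reasons. Thus all the maps $\theta$ factor through the quotient of $H_{2k}(X;\Q)$ by products. This quotient is spanned by $\pi_{2k}X=\pi_{2k}H(P)$, so it has dimension at most $r$ by Theorem \ref{rank}. The classes of $E_0,\dots,E_r$ in it are therefore linearly dependent.
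\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Fix $n$. For $u\in J_n$, let $C_u$ be the circle bundle $S(\lambda^n)\to\CP^k$ with the principal $\Z/n$-covering whose monodromy along the fiber is $u$. If $\theta$ comes from a reduced invariant $\tau$ and the character $1\mapsto e^{2\pi iv/n}$, then
$$\theta[C_u]=n^kf_\tau(uv/n).$$
Taking $\tau=\tau^{IK}$ and varying $v$, we see from Theorem \ref{IK} and Lemma \ref{indep} that the $C_u$ satisfy no nontrivial linear relation valid for all $\theta$.

Now let $E$ be any covered bundle with closed fiber over a test manifold. Proposition \ref{count} gives a relation among $E$ and the $C_u$, and this relation must involve $E$. So there are rational numbers $q_u$ such that
$$\theta[E]=\sum_{u\in J_n}q_u\,\theta[C_u]\qquad\text{for all }\theta.$$
If $\tau$ is reduced and $f_\tau=0$, the right side vanishes for every character. Since $n$ was arbitrary, Lemma \ref{artin} gives $\tau=0$.
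\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Remark}
The continuity axiom cannot be dropped. Choose a field automorphism $\sigma$ of $\C$ that squares the fifth roots of unity. Then $\tau(E,\F)=\tau^{IK}(E,\F^\sigma)$ satisfies Axioms 1--6, and $f_\tau(v/5)=f_{\tau^{IK}}(2v/5)$. By Lemma \ref{indep} with $n=5$, the function $f_\tau$ is not a multiple of $\Li$. So $\tau$ is not a combination of $\tau^{IK}$ and $M$.
\end{Remark}

\end{document}
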